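\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\ot}{\otimes}
\newcommand{\sgp}{\operatorname{sgp}}

\title{A short proof of Hartl's formulas for relative\\ dimension and Fox subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For subgroups $H,K$ of a group $G$ and a commutative ring $R$, Hartl determined the subgroups of $G$ induced by $I_R(K)I_R(G)+I_R^3(G)$ and by $I_R(K)I_R(H)+I_R^2(G)I_R(H)$. We derive both results, the first for every N-series, from the commutator and power formulas in one explicit central extension. The proof uses only tensor products and the structure of finitely generated abelian groups.
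\end{abstract}

\noindent Mathematics Subject Classification: 20C07.

\section{Introduction}

Every left ideal $J$ of a group algebra $R(G)$ induces a subgroup $G\cap(1+J)$, which one would like to describe in terms of $G$ alone. Dimension subgroups and Fox subgroups are the two best known instances. Their relative versions in low degree are
\begin{align*}
D^{\cN}_{3,R}(G,K)&=G\cap\bigl(1+I_R(K)I_R(G)+I^3_{R,\cN}(G)\bigr),\\
F_R(G,H,K)&=G\cap\bigl(1+I_R(K)I_R(H)+I_R^2(G)I_R(H)\bigr).
\end{align*}
Here $R$ is a commutative ring with unit, $I_R$ denotes the augmentation ideal, $H$ and $K$ are arbitrary subgroups, and $I^n_{R,\cN}(G)$ is the filtration given by an N-series $\cN$.

Relative dimension subgroups originate in Passi's work on polynomial maps \cite{P}. The ordinary third dimension subgroup was found for all $R$ by Sandling \cite{S}; see also Passi and Sharma \cite{PS}. Curzio and C.~K.~Gupta \cite{CG} treated $F_\Z(G,H,1)$. Hartl \cite{H} computed both groups in general. His formula for the first group was reproved for $R=\Z$ by Tahara, Vermani and Razdan \cite{TVR}, and is applied in \cite{HMP}.

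The two computations in \cite{H} proceed differently. The first starts from the structure of the second augmentation quotient (cf.\ \cite{BG}) and Passi's exact sequence for the polynomial group, and analyses the connecting maps of several Tor sequences. The second also needs the pushout theorem of \cite{Hf} and Sandling's formula. Both rely on \cite{Hu} to pass to arbitrary rings.

We prove both formulas by one method, assuming none of these results. Lemma \ref{key} says that, for $R=\Z/m\Z$, an element belongs to the subgroup in question exactly when its standard lift to a certain central extension $E$ is a product of commutators and $m$-th powers. An element of $E$ has two coordinates, a group element and a tensor. The first coordinate of such a product gives Hartl's generators, and the vanishing of the second gives his side conditions. Section 2 carries this out for dimension subgroups and section 3 for Fox subgroups.

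The construction of $E$ is borrowed. It is a variant of the universal group for quadratic maps of Jibladze and Pirashvili \cite{JP} and Hartl \cite{Hq}. For a central subgroup of $G$, the abelianization of that group is identified with the relative polynomial group in \cite[Proposition 2.9]{Hq}, which is the closest antecedent of Lemma \ref{key}. What we add is a version with two different tensor factors and arbitrary $H$ and $K$, and the observation that both formulas can be read off from it.

\section{The third relative dimension subgroup}

We write $[a,b]=aba^{-1}b^{-1}$. For a group $X$, the $X_i$ are the terms of the lower central series and $X^m$ is generated by the $m$-th powers, so $X^0=1$. For a subgroup $Y$ and a prime $p$, let $t_p(X\bmod Y)$ be the set of $x\in X$ with $x^{p^k}\in Y$ for some $k\ge0$.

An N-series $\cN$ is a chain of subgroups $G=N_1\supset N_2\supset\cdots$ with $[N_i,N_j]\subset N_{i+j}$. The ideal $I^n_{R,\cN}(G)$ is the $R$-span of the products $(a_1-1)\cdots(a_r-1)$ with $a_i\in N_{k_i}$ and $\sum k_i\ge n$. For $m\ge0$ define normal subgroups of $G$ by
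\begin{align*}
U_m&=\sgp\{[a,b^k]\mid a,b\in G,\ k\in\Z,\ a^k,b^k\in KN_2G^m\},\\
V_m&=\{g\in G\mid g^{\binom m2}\in KN_2G^m\},\\
W_m&=U_mN_3(V_m)^m .
\end{align*}
Let $\sigma(R)$ be the set of primes $p$ such that $p^eR=p^{e+1}R$ for some $e\ge 0$, and let $e(p)$ be the least such $e$.

\begin{thm}\label{main}
Let $K$ be a subgroup and $\cN$ an N-series of a group $G$, and let $R$ be a commutative ring of characteristic $n$. If $n>0$, then $D^{\cN}_{3,R}(G,K)=W_n$. If $n=0$, then
\[
D^{\cN}_{3,R}(G,K)=W_0\prod_{p\in\sigma(R)}\bigl(t_p(G\bmod W_0)\cap W_{p^{e(p)}}\bigr).
\]
\end{thm}

The essential case is the following.

\begin{thm}\label{modm}
For every $m\ge0$ one has $D^{\cN}_{3,\Z/m\Z}(G,K)=W_m$.
\end{thm}

\begin{rem}
These are Theorems 2.1 and 2.2 of \cite{H}, with the cases merged. Indeed $W_0=U_0N_3$. For odd $m$ we have $V_m=G$, so $W_m=U_mN_3G^m$. For even $m$ we have $V_m=\{g\mid g^{m/2}\in KN_2G^m\}\supset G^2$, so $W_m=U_mN_3G^{2m}(V_m)^m$. Our factor for $p=2$ is the group $Z_2$ of \cite[Theorem 2.1]{H}, where the exponent printed as $e(2)-1$ should read $2^{e(2)-1}$. The hypothesis $n=0$ is omitted there, but the product formula needs it. For $G$ infinite cyclic, $K=N_2=1$ and $R=\Z/3\Z$, the dimension subgroup is $G^3$ and the product is trivial.
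\end{rem}

We set up the main tool so that it also serves in section 3. Fix subgroups
\[
H\subset G,\qquad G_2\subset M\subset G,\qquad H_2\subset L\subset H,
\]
and put
\[
J_R=I_R(M)I_R(H)+I_R(G)I_R(L)+I_R^2(G)I_R(H),\qquad D_R=H\cap(1+J_R).
\]
Since $I_R(G)J_R\subset I_R^2(G)I_R(H)$, the module $J_R$ is a left ideal, and so $D_R$ is a subgroup.

Given $m\ge0$, consider the abelian groups $A=G/MG^m$ and $B=H/LH^m$, written additively. Elements of $G$ and $H$ will also stand for their classes in $A$ and $B$. Let $E$ be the set $H\times(A\ot B)$ with the product
\[
(h,s)(k,t)=(hk,\ s+t+h\ot k).
\]
As $h\ot k$ is biadditive, $E$ is a group in which $1\times(A\ot B)$ is central. Put $\tilde h=(h,0)$. For $u=(h,s)$ and $v=(k,t)$ we have
\begin{equation}\label{rules}
[u,v]=\bigl([h,k],\ h\ot k-k\ot h\bigr),\qquad
u^m=\bigl(h^m,\ \tbinom m2\,h\ot h\bigr).
\end{equation}
The first formula comes from comparing $uv$ with $vu$. The second comes from $u^q=(h^q,\,qs+\binom q2h\ot h)$ and $ms=0$. Pairs with first coordinate in $H_2H^m$, such as those in \eqref{rules}, multiply coordinatewise, because $H_2H^m$ maps to $0$ in $A$.

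\begin{lem}\label{key}
Suppose $mR=0$, and let $f(x)$ be the class of $\tilde x$ in $E^{ab}$ for $x\in H$. Then $x\in D_R$ if and only if $1\ot f(x)=0$ in $R\ot E^{ab}$. In particular,
\[
D_{\Z/m\Z}=\{x\in H\mid (x,0)\in E_2E^m\}.
\]
\end{lem}

\begin{proof}
We repeatedly use $ab-1=(a-1)+(b-1)+(a-1)(b-1)$. It shows that $(g,h)\mapsto(g-1)(h-1)+J_R$ is biadditive on $G\times H$. This pairing kills $M$, $L$ and $m$-th powers, so it defines $\mu\colon A\ot B\to R(G)/J_R$. By the same identity, $(h,s)\mapsto(h-1)-\mu(s)$ is a homomorphism from $E$ to the additive group $R(G)/J_R$. The induced $R$-linear map on $R\ot E^{ab}$ sends $1\ot f(x)$ to $x-1+J_R$. This proves ``if''.

For the converse, let $z(s)$ be the class of $(1,-s)$ in $E^{ab}$. Then $z$ is additive and
\begin{equation}\label{quad}
f(hk)=f(h)+f(k)+z(h\ot k).
\end{equation}
Choose representatives $c$ for the cosets $cH$ in $G$, and define an $R$-linear map
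\[
\lambda\colon R(G)\to R\ot E^{ab},\qquad
\lambda(ch)=1\ot\bigl(f(h)+z(c\ot h)\bigr)\quad(h\in H).
\]
By \eqref{quad}, $\lambda(gk-g)=1\ot(f(k)+z(g\ot k))$ for all $g\in G$ and $k\in H$. Hence
\[
\lambda(k-1)=1\ot f(k),\qquad \lambda\bigl((g-1)(k-1)\bigr)=1\ot z(g\ot k).
\]
The last expression vanishes if $g\in M$ or $k\in L$. It is also additive in $g$, so $\lambda$ kills $I_R^2(G)I_R(H)$. Thus $\lambda(J_R)=0$, and $x\in D_R$ implies $1\ot f(x)=\lambda(x-1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modm}]
For any $R$, the ideal $I^3_{R,\cN}(G)$ contains the kernel of $R(G)\to R(G/N_3)$. So $D^{\cN}_{3,R}(G,K)$, like $W_m$, is the preimage of its analogue in $G/N_3$, and we may assume $N_3=1$. Then $N_2$ is central and
\[
I^3_{R,\cN}(G)=I_R(N_2)I_R(G)+I_R(G)I_R(N_2)+I_R^3(G).
\]
Since $I_R(KN_2)\subset I_R(K)+I_R(N_2)+I_R^2(G)$, it follows that
\begin{equation}\label{special}
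D^{\cN}_{3,R}(G,K)=D_R\qquad\text{for } H=G,\ M=KN_2,\ L=N_2 .
\end{equation}
With $Q=KN_2G^m$ we have $A=G/Q$ and $B=G/N_2G^m$. By Lemma \ref{key} we must show that $x\in W_m$ if and only if $(x,0)\in E_2E^m$.

If $a^k,b^k\in Q$, then $a\ot b^k-b^k\ot a=a^k\ot b-b^k\ot a=0$. If $v\in V_m$, then $\binom m2v\ot v=0$. So \eqref{rules} gives $W_m\times0\subset E_2E^m$.

Conversely, let $x\in D^{\cN}_{3,\Z/m\Z}(G,K)$. This relation involves finitely many group elements, so it holds in a finitely generated subgroup $G^*$, equipped with $K\cap G^*$ and the series $N_i\cap G^*$. The group $W_m$ of $G^*$ lies in that of $G$. We may therefore assume $G$ finitely generated, and choose $x_1,\dots,x_r\in G$ with
\[
A=\bigoplus_{i=1}^r(\Z/d_i\Z)\,x_i,\qquad d_1\mid d_2\mid\cdots\mid d_r\mid m ,
\]
where $d_i=0$ for an infinite summand.

Every element of $E$ has the form $(u,s)\prod\tilde x_i^{b_i}$ with $u\in Q$. Its $m$-th power is congruent to $(u^m,0)\prod\tilde x_i^{mb_i}$ modulo $E_2$. By \eqref{rules}, the commutator $[\tilde g,\tilde h]$ is central in $E$ and bimultiplicative in $g,h\in G$. So $E_2$ is generated by the elements $[\tilde u,\tilde u']=([u,u'],0)$ and $[\tilde x_i,\tilde u]$ with $u,u'\in Q$, together with the $[\tilde x_i,\tilde x_j]$ with $j<i$. Both $u^m$ and $[u,u']$ lie in $W_m$. Collecting the factors of $(x,0)\in E_2E^m$, we therefore obtain
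\begin{align}
x&=w\prod_i[x_i,y_i]\,x_i^{mb_i},\label{first}\\
0&=\sum_i\Bigl(x_i\ot y_i+\bigl(\tbinom m2b_ix_i-y_i\bigr)\ot x_i\Bigr),\label{second}
\end{align}
with $w\in W_m$, $b_i\in\Z$ and $y_i\in\sgp\{Q,x_1,\dots,x_{i-1}\}$.

Fix $j$. Let $\pi_j$ be the projection of $A$ onto its first $j$ summands, and let $c_j\colon B\to A\to\Z/d_j\Z$ be the $j$-th coordinate. Since $d_j$ kills $\pi_j(A)$, the map $a\ot b\mapsto c_j(b)\pi_j(a)$ is well defined on $A\ot B$. It kills every $x_i\ot y_i$, because $c_j(y_i)=0$ for $i\le j$ and $\pi_j(x_i)=0$ for $i>j$. Applied to \eqref{second}, it gives
\[
\tbinom m2b_jx_j-y_j=0\quad\text{in }A .
\]
As $y_j$ lies in the first $j-1$ summands, both terms vanish. In other words, $x_j^{b_j}\in V_m$ and $y_j\in Q$.

Equation \eqref{second} now reads $\sum x_i\ot y_i=0$ in
\[
A\ot B\cong\bigoplus_iB/d_iB=\bigoplus_iG/N_2G^{d_i}.
\]
Hence $y_i\in g_i^{d_i}N_2$ for some $g_i\in G$. Both $x_i^{d_i}$ and $g_i^{d_i}$ lie in $Q$, so $[x_i,y_i]=[x_i,g_i^{d_i}]\in U_m$. Thus every factor in \eqref{first} belongs to $W_m$.
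\end{proof}

It remains to vary the ring, and for this we return to general $H$, $M$, $L$. The next statement is a case of the decomposition in \cite{Hu}, whose prototypes are in \cite{S,PPS}. The kernel computed in its proof also appears in \cite[Lemma 6]{Hu}. We give the whole argument.

\begin{lem}\label{rings}
Let $R$ have characteristic $n$. If $n>0$, then $D_R=D_{\Z/n\Z}$. If $n=0$, then
\[
D_R=D_\Z\prod_{p\in\sigma(R)}\bigl(t_p(H\bmod D_\Z)\cap D_{\Z/p^{e(p)}\Z}\bigr).
\]
\end{lem}

\begin{proof}
Let $P$ be an abelian group with $p$-primary torsion subgroups $t_p(P)$. We claim that
\begin{equation}\label{kernel}
\ker(P\to R\ot P)=
\begin{cases}
nP&\text{if } n>0,\\
\bigoplus_{p\in\sigma(R)}p^{e(p)}t_p(P)&\text{if } n=0.
\end{cases}
\end{equation}
Both sides commute with directed unions and direct sums, and the case $P=\Z$ is clear. So let $P=\Z/p^k\Z$, where the kernel consists of the classes of the integers lying in $p^kR$. If $n>0$ and $d=\gcd(n,p^k)$, such an integer is killed in $R$ by $n/d$, hence is divisible by $d$. The kernel is therefore $dP=nP$. For $n=0$, note that if $j<k$, then $p^j\in p^kR$ is equivalent to $p^jR=p^{j+1}R$, that is, to $p\in\sigma(R)$ and $j\ge e(p)$. This proves \eqref{kernel}.

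Now take $m=0$ and $P=E^{ab}$. By Lemma \ref{key}, for every ring $R$ the group $D_R$ is the preimage of \eqref{kernel} under the same map $f\colon H\to P$. This settles the case $n>0$.

Let $n=0$. By \eqref{quad}, $f(x^q)=qf(x)+\binom q2z(x\ot x)$ for $q>0$. If $f(x^q)$ or $qf(x)$ vanishes, the projection $P\to B$ shows that $qx=0$ in $B$, whence $qz(x\ot x)=0$. As $q$ divides $\binom{q^2}2$, we get
\[
x^q\in D_\Z\ \Longrightarrow\ q^2f(x)=0,\qquad\quad
qf(x)=0\ \Longrightarrow\ x^{q^2}\in D_\Z .
\]
Put $T_p=t_p(H\bmod D_\Z)$. The first implication gives $f(T_p)\subset t_p(P)$. Since $p^et_p(P)=t_p(P)\cap p^eP$, formula \eqref{kernel} shows that $T_p\cap D_R$ equals $T_p\cap D_{\Z/p^{e(p)}\Z}$ for $p\in\sigma(R)$, and equals $D_\Z$ otherwise. In particular the stated product lies in $D_R$.

Conversely, if $x\in D_R$, then $f(x)$ has finite order by \eqref{kernel}. By the second implication, $x^q\in D_\Z$ for some $q>0$. The primary decomposition of $\langle x\rangle/\langle x^q\rangle$ writes $x$ as an element of $D_\Z$ times a product of powers $x_p$ of $x$ with $x_p\in T_p$. Each $x_p$ lies in $T_p\cap D_R$, so $x$ lies in the stated product.
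\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As before we may assume $N_3=1$. Now combine \eqref{special}, Lemma \ref{rings} and Theorem \ref{modm}.
\end{proof}

\section{The second relative Fox subgroup}

Let $H,K$ be subgroups of $G$ and let $m\ge0$. To finitely supported families of integers $a=(a_{hk})_{h,k\in H}$ and $b=(b_l)_{l\in H}$ attach the elements
\[
x(a,b)=\prod_{h,k\in H}[h,k]^{a_{hk}}\Bigl(\prod_{l\in H}l^{b_l}\Bigr)^m,
\qquad
w_k=\prod_{h\in H}h^{a_{hk}-a_{kh}+\binom m2b_hb_k}\quad(k\in H),
\]
each product being taken in any order. Let $S_m$ be generated by those $x(a,b)$ for which every $k\in H$ admits an integer $d_k\ge0$ with
\begin{equation}\label{cond}
k^{d_k}\in H_2H^m\qquad\text{and}\qquad w_k\in KG_2G^{d_k}.
\end{equation}
Parts (i) and (ii) below are \cite[Theorem 3.3]{H}. Part (iii) is the extension to all rings, for which \cite{H} refers to \cite{Hu}. We leave aside the zero ring, for which $F_R(G,H,K)=G$.

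\begin{thm}\label{fox}
Let $m\ge0$, $m\ne1$.

{\rm(i)} One has $F_{\Z/m\Z}(G,H,K)=S_m$.

{\rm(ii)} If $H/H_2H^m=\bigoplus_{k=1}^r(\Z/d_k\Z)\,h_k$ with $h_k\in H$, then
\[
F_{\Z/m\Z}(G,H,K)=S_m^{fg}H_3H^{m^2}.
\]
Here $S_m^{fg}$ is generated by the elements $\prod_{i<j}[h_i,h_j]^{a_{ij}}(\prod_lh_l^{b_l})^m$, with $a_{ij},b_l\in\Z$, such that for $1\le k\le r$
\begin{equation}\label{condfg}
h_k^{\binom m2b_k^2}\prod_{i<k}h_i^{a_{ik}+\binom m2b_ib_k}
\prod_{j>k}h_j^{-a_{kj}+\binom m2b_jb_k}\in KG_2G^{d_k}.
\end{equation}

{\rm(iii)} Let $R\neq0$ be a commutative ring of characteristic $n$. If $n>0$, then $F_R(G,H,K)=S_n$. If $n=0$, then
\[
F_R(G,H,K)=S_0\prod_{p\in\sigma(R)}\bigl(t_p(H\bmod S_0)\cap S_{p^{e(p)}}\bigr).
\]
\end{thm}

\begin{proof}
Take $M=KG_2$ and $L=H_2$, so that $A=G/KG_2G^m$ and $B=H/H_2H^m$. Since $I_R(M)\subset I_R(K)+I_R^2(G)$ and $I_R(L)\subset I_R^2(H)$, we have
\[
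J_R=I_R(K)I_R(H)+I_R^2(G)I_R(H).
\]
This left ideal annihilates the coset $H$ in the permutation module $R(G/H)$. For $R\ne0$, the relation $x-1\in J_R$ thus forces $x\in H$, and so $F_R(G,H,K)=D_R$. Abbreviate $F=D_{\Z/m\Z}$. By Lemma \ref{key}, $x\in F$ if and only if $(x,0)\in E_2E^m$.

The rules \eqref{rules} give
\begin{equation}\label{word}
\prod_{h,k}[\tilde h,\tilde k]^{a_{hk}}\Bigl(\prod_l\tilde l^{\,b_l}\Bigr)^m
=\Bigl(x(a,b),\ \sum_kw_k\ot k\Bigr).
\end{equation}
Under \eqref{cond}, $w_k$ is divisible by $d_k$ in $A$, and $k$ is killed by $d_k$ in $B$. Hence each $w_k\ot k$ vanishes, and $S_m\subset F$. Moreover, both tensors in \eqref{rules} vanish when $h\in H_2H^m$. Therefore
\begin{equation}\label{small}
E_3E^{m^2}=H_3H^{m^2}\times0 ,
\end{equation}
and in particular $H_3H^{m^2}\subset F$.

\smallskip
(ii) The $h_i$ generate $H$ modulo $H_2H^m$, hence also modulo $H_2H^{m^2}$. So, modulo $E_2E^{m^2}$, the group $E$ is generated by the $\tilde h_i$ and the central subgroup $1\times(A\ot B)$, which is killed by $m$. Consequently each element of $E_2E^m$ is congruent to some $(\prod\tilde h_l^{b_l})^m$ modulo $E_2E^{m^2}$. Also, the $\tilde h_i$ generate the group $E/E_3E^{m^2}$, of class at most two, modulo its centre, so the $[\tilde h_i,\tilde h_j]$ generate its commutator subgroup. By \eqref{small}, the elements of $E_2E^m$ are therefore exactly the products
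\[
\prod_{i<j}[\tilde h_i,\tilde h_j]^{a_{ij}}\Bigl(\prod_l\tilde h_l^{\,b_l}\Bigr)^m\,(y,0),
\qquad y\in H_3H^{m^2}.
\]
As in \eqref{word}, such a product has second coordinate $\sum_{k=1}^rv_k\ot h_k$, where $v_k$ is the left side of \eqref{condfg}. Each $d_k$ divides $m$, so
\[
A\ot B\cong\bigoplus_kA/d_kA=\bigoplus_kG/KG_2G^{d_k}.
\]
The second coordinate thus vanishes precisely when \eqref{condfg} holds for all $k$. This proves (ii).

\smallskip
(i) We still need $F\subset S_m$. A relation $x-1\in J_{\Z/m\Z}$ involves finitely many elements of $H$, and $S_m$ increases with $H$. So we may assume $H$ finitely generated and apply (ii) with distinct $h_i$. Extending the exponents by zero shows that $S_m^{fg}\subset S_m$.

For $k\in H_2$ and $h\ne k$, the commutator $[h,k]$ is the element $x(a,b)$ whose only nonzero exponent is $a_{hk}=1$. For $k\in H^m$, the power $k^m$ is the one whose only nonzero exponent is $b_k=1$. In both cases \eqref{cond} holds with $d_k=1$ and $d_l=0$ for $l\ne k$. Hence $H_3H^{m^2}\subset S_m$, and (i) follows.

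\smallskip
(iii) By (i), $D_{\Z/m\Z}=S_m$ for $m\ne1$, and for $m=1$ both groups equal $H$. Now apply Lemma \ref{rings}.
\end{proof}

\end{document}
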